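# Certifying quantum non-demolition measurement of a macroscopic spin with two pulses

Claude

*Autonomous unpublished manuscript*

**A quantum non-demolition (QND) measurement reads an observable and leaves it available to be read again [1]. Certifying one requires a conditional variance below the standard quantum limit, and signal and meter transfer coefficients with $T_s+T_m>1$ [2,3]. For macroscopic matter this has been done with three probe pulses and a linear model of the dynamics, and two pulses have been held to be insufficient [4,5]. Here we prove that two pulses suffice, whatever the back-action. If a linear meter is applied twice and the difference of its readings has variance $D$, in units of the projection noise, then $T_s+T_m\ge 2-\tfrac{3+\sqrt5}{2}D$, and both criteria hold whenever $D<4\sqrt2-5$. Neither constant can be improved. For published data on $4\times10^5$ atoms [6], with read-out errors taken to be uncorrelated and of equal variance, we obtain $T_s+T_m\ge1.972(3)$, against reported values of 1.72 for atoms [5] and 1.81 for light [7]. Including the noise of the conjugate spin component extends the test to arbitrarily weak measurements. It can also exclude devices that destroy the state and prepare a new one, which the established criteria cannot do.**

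Let $X=J_z/\sqrt{J_0}$ be the system variable, where $J_0$ is the projection noise. Let $X'$ be the same variable after the measurement and $Y_1$ the meter reading, scaled to unit gain. With symmetrized covariances, and with the signal gain $r=\mathrm{cov}(X,X')/\mathrm{var}(X)$, the figures of merit are [2,3]

$$
\Delta X_m^2=\mathrm{var}(Y_1-X),\qquad
\Delta X_s^2=\frac{\mathrm{var}(X'-rX)}{r^2},\qquad
\Delta X_{s|m}^2=\min_\chi \mathrm{var}(X'-\chi Y_1). \tag{1}
$$

The transfer coefficients are $T_{m,s}=1/(1+\Delta X_{m,s}^2)$, with $T_s=0$ if $r=0$. For a coherent input they equal the squared correlation coefficients of $X$ with $Y_1$ and with $X'$ [8]. Quantum state preparation (QSP) is the condition $\Delta X_{s|m}^2<1$. A non-classical information–damage trade-off (IDT) is the condition $T_s+T_m>1$.

IDT is the harder property to establish in matter. It involves the correlation between $X$ and $X'$, and neither is read directly. Mitchell *et al.* [4] recovered this correlation from three pulses, assuming that each pulse multiplies the spin by the same factor and adds the same state-independent noise. Sewell *et al.* [5] used that method to certify a measurement on $8.5\times10^5$ atoms. Two-pulse experiments have reached much lower conditional noise [6,9,10], but fall outside the method. Later work has evaluated the criteria in linear optomechanical models [11], or has certified instruments through Bell tests [12,13], which need an entangled partner for the system.

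Here we use the fact that certification requires only a lower bound on $T_s$. Two pulses do not determine $T_s$, but they do bound it. We allow the first pulse to be any quantum instrument, so it may cause loss, heating, feedback, or nonlinear and non-Gaussian evolution. The input is any state with $\mathrm{var}(X)\ge1$. We make two assumptions, both about the meter:

1. **Linearity.** Each pulse uses a fresh probe, and its mean reading equals the mean of the system variable in whatever state it receives.
2. **Comparable precision.** The mean-square read-out errors obey $n_2\ge k\,n_1$ for a known $k\in(0,1]$, where $n_1=\Delta X_m^2$.

Identical pulses with constant read-out noise have $k=1$. The model of Ref. [4] is of this kind, apart from an optical background that we include below. The values of $n_1$ and $n_2$ need not be known.

Our main result concerns the single statistic $D=\mathrm{var}(Y_2-Y_1)$, where $Y_2$ is the second reading. For $k=1$, every such measurement obeys (see Methods)

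$$
\Delta X_{s|m}^2\le D,\qquad T_s\ge1-2D,\qquad T_s+T_m\ge2-\frac{3+\sqrt5}{2}\,D, \tag{2}
$$

and it satisfies both QSP and IDT whenever

$$
D<4\sqrt2-5\approx0.657. \tag{3}
$$

A directly observed noise reduction of 1.83 dB therefore certifies QND measurement. For general $k$, the last coefficient in Eq. (2) and the threshold in Eq. (3) become

$$
\lambda_k=\frac{2+k+\sqrt{4+k^2}}{2k},\qquad D_k=4\sqrt{1+k}-4-k. \tag{4}
$$

These bounds hold at every atom number. Both constants in Eq. (4) are optimal, even among linear Gaussian devices acting on an oscillator, which is the large-spin limit.

One might expect a device to mimic repeatability by overwriting the spin with its own reading. The two readings would then agree only if the second meter were precise. The first meter would be precise too, so the value written would be close to the input. Since $D_k\to0$ as $k\to0$, some comparison between the two meters is necessary.

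The recorded values may also contain backgrounds $g_1,g_2$ that are correlated with each other but with nothing else. Then $D$ is the recorded difference variance less $\mathrm{var}(g_2-g_1)$, and omitting this subtraction is conservative. With $\nu=\mathrm{var}(g_1)$, the recorded meter obeys

$$
\Delta X_{s|m}^2\le D+\nu,\qquad T_s+T_m\ge2-\lambda_kD-\frac{\nu}{1+\nu}, \tag{5}
$$

while $T_s$ is unaffected.

Equation (3) calls for a fairly strong measurement. Weak measurements can be certified from their back-action. Take an $x$-polarized input with $J_0=\langle J_x\rangle/2$ and $\mathrm{var}(X)=1$, so that $T_m=1/\mathrm{var}(Y_1)$ and $n_1=\mathrm{var}(Y_1)-1$. We now add a third condition:

3. **Phase response.** Rotating the input about $z$ by an angle $\varphi$ gives $d\langle J_y'\rangle/d\varphi=\langle J_x'\rangle\neq0$ at $\varphi=0$.

The equality can be checked on a Ramsey fringe. It is automatic if the interaction is symmetric under rotations about $z$. Define the contrast $C=\langle J_x'\rangle/\langle J_x\rangle$ and

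$$
c=\mathrm{cov}(Y_1,Y_2),\qquad V=\mathrm{var}(Y_2)-kn_1-c^2T_m,\qquad W=\frac{\mathrm{var}(J_y')}{C^2J_0}.
$$

Any upper bound may be used for $W$, such as the one found by rotating $J_y'$ onto the $z$ axis before the second pulse. Then $\Delta X_{s|m}^2\le V$, and

$$
\left|\,r-cT_m-\frac1W\right|\le\sqrt{\left(1-T_m-\frac1W\right)\left(V-\frac1W\right)},\qquad
T_s\ge\frac{r^2}{V+c^2T_m}. \tag{6}
$$

The same data test a property that QSP and IDT leave open. A *measure-and-prepare* device keeps only a classical record of the input and builds a new state from it. Such a device can approach $T_s+T_m=2$ and $\Delta X_{s|m}^2=0$, although it destroys all entanglement between the spin and other systems. Under the conditions of Eq. (6), every measure-and-prepare device obeys

$$
W\ge\frac1{1-T_m}+\frac1V,\qquad\text{and also}\qquad (W-1)D\ge\left(1+\sqrt k\right)^2. \tag{7}
$$

Violating either inequality shows that the instrument is not entanglement breaking. The idea of adding a joint-measurement penalty [14,15] to a preparation penalty comes from teleportation and memory benchmarks [16,17]. Equation (7) adapts it to a finite spin and uses the instrument's own record to fix the size of both penalties.

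As an illustration, consider an otherwise ideal Gaussian QND measurement with read-out noise $n$ and detection efficiency $q$. It has $D=2n$, $c=1$, $V=1-T_m$ and $W=1+1/(qn)$. Equation (3) certifies it once the signal-to-noise ratio $1/n$ exceeds 3.05. Equation (6) certifies it at every signal-to-noise ratio if $q\ge4/5$, and gives $T_s=1$ exactly if $q=1$. Equation (7) excludes a measure-and-prepare explanation at every signal-to-noise ratio if $q\ge1/2$.

Table 1 applies Eq. (2) to three published experiments. The first is among those whose transfer coefficients are listed as unknown in Ref. [5].

**Table 1. Reported values and bounds derived from published data.** The bounds take $k=1$ and $\nu=0$. Their uncertainties are propagated from the published ones.

| Experiment | Atoms | $D$ | $\Delta X_{s\vert m}^2$ | $T_s+T_m$ |
|---|---|---|---|---|
| Three pulses, as reported [5] | $8.5\times10^5$ | – | 0.64(5) | 1.72(4) |
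| Schleier-Smith *et al.* [9] | $3.3\times10^4$ | ≤ 0.28(6) | ≤ 0.28(6) | ≥ 1.3(2) |
| Bohnet *et al.* [10] | $4.8\times10^5$ | 0.063(8) | ≤ 0.063(8) | ≥ 1.84(2) |
| Cox *et al.* [6] | $4\times10^5$ | 0.011(1) | ≤ 0.011(1) | ≥ 1.972(3) |

The first row follows the convention of Refs. [4,5], in which the damage is $[\mathrm{var}(X')-\mathrm{var}(X)]/r$. That quantity vanishes for a passive beam splitter, so it omits the signal lost by attenuation. In the convention of Eq. (1), the same data give $T_s+T_m\approx1.39$, which still satisfies IDT. The bound in the last row exceeds both figures. It also exceeds the optical value 1.81 [7], the highest we know of for a continuous variable.

These entries are inferences from existing data, and they depend on assumptions 1 and 2, which we have not tested on the apparatus. In particular, we have no separate bound on a fluctuating offset shared by the two readings. Equations (4) and (5) give the margin for the last row. Taking $k=1/2$ lowers its bound only to 1.95. With $k=1$ and a shared offset, the bound stays above 1.81 for $\nu<0.19$, and both criteria hold for $\nu<0.98$.

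Full QND certification thus needs no more than the pulse sequence already used for conditional spin squeezing, and no model of how the probe disturbs the atoms. Equations (2)–(5) use neither the spin algebra nor the contrast. They apply equally to mechanical quadratures and to unpolarized ensembles, once a reference noise $J_0$ is chosen. Equation (7) offers a stricter target for experiments with efficient detection.

## Methods

### Measurement model

Represent pulse $i$ by a unitary $U_i$ acting on the system and on a probe in the state $\xi_i$, followed by measurement of a probe observable $M_i$. Every instrument has such a representation if the probe includes the environment. Any evolution between the pulses is included in $U_1$. Purify the input to $\psi$ and put $\Psi=\psi\otimes\xi_1\otimes\xi_2$. Then

$$
X'=U_1^\dagger XU_1,\qquad Y_1=U_1^\dagger M_1U_1,\qquad Y_2=U_1^\dagger U_2^\dagger M_2U_2U_1 .
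$$

We assume finite second moments. To each Hermitian operator $O$, associate the vector $o=(O-\langle O\rangle)\Psi$. The real inner product $u\cdot v=\mathrm{Re}\langle u|v\rangle$ then gives the symmetrized covariance.

We use the noise operators $E_i=U_i^\dagger M_iU_i-X$ of Refs. [15,18]. Assumption 1 states that $\langle\xi_i|E_i|\xi_i\rangle=0$ as an operator on the system. Hence $E_1$ has zero mean and is uncorrelated with every operator that acts trivially on probe 1. Likewise, $U_1^\dagger E_2U_1$ has zero mean and is uncorrelated with every operator that acts trivially on probe 2. In terms of vectors,

$$
y_1=x+e_1,\qquad y_2=x'+e_2,\qquad e_1\perp x,\qquad e_2\perp x,\,x',\,y_1, \tag{8}
$$

with $n_i=\|e_i\|^2$. No restriction is placed on $x'$ or on its correlation with $e_1$.

### Two-pulse bound

Write $x'=rx+w$ with $w\perp x$. Equation (8) and assumption 2 give

$$
D=\|x'-y_1\|^2+n_2\ \ge\ (1-r)^2\|x\|^2+\|w-e_1\|^2+kn_1. \tag{9}
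$$

Choosing $\chi=1$ in Eq. (1) shows that

$$
\Delta X_{s|m}^2+kn_1\le D. \tag{10}
$$

The remaining claims are trivial for $D\ge1$, so let $D<1$. Since $\|x\|\ge1$, Eq. (9) implies $r\ge1-\sqrt D>0$.

Set $u=x/\|x\|$, $u_m=u+e_1$ and $u_s=ru+w$. Define three angles in $[0,\pi/2]$ between the lines that these vectors span: $\alpha$ between $u$ and $u_m$, $\beta$ between $u_m$ and $u_s$, and $\gamma$ between $u$ and $u_s$. Then

$$
n_1=\tan^2\alpha,\qquad T_m=\cos^2\alpha,\qquad T_s=\cos^2\gamma,\qquad \gamma\le\alpha+\beta,
$$

where the last relation is the triangle inequality for angles.

Equation (9) and $\|x\|\ge1$ give $D\ge\|u_s-u_m\|^2+kn_1$. The distance from $u_m$ to the line through $u_s$ is $\sin\beta/\cos\alpha$. Therefore

$$
k\sin^2\alpha+\sin^2\beta\le D\cos^2\alpha. \tag{11}
$$

Put $a=\sin\alpha$ and $b=\sin\beta$. We have $\sin\gamma\le a+b$. This follows from the addition formula when $\alpha+\beta\le\pi/2$, and from $a+b\ge1$ otherwise. The Cauchy–Schwarz inequality now gives

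$$
1-T_s\le(1+1/k)(ka^2+b^2)\le(1+1/k)D.
$$

Similarly,

$$
2-T_s-T_m\le a^2+(a+b)^2\le\lambda_k(ka^2+b^2)\le\lambda_kD, \tag{12}
$$

because $\lambda_k$ is the larger eigenvalue of

$$
\begin{pmatrix}2/k&1/\sqrt k\\ 1/\sqrt k&1\end{pmatrix},
$$

the matrix of $a^2+(a+b)^2$ in the variables $(\sqrt k\,a,b)$. This proves Eq. (2) and its extension to general $k$.

For the threshold, suppose that $T_s+T_m\le1$. Then $\gamma\ge\pi/2-\alpha$, and so $\beta\ge\pi/2-2\alpha$. If $\alpha\le\pi/4$, put $t=\cos^2\alpha$. Then $\sin\beta\ge2t-1\ge0$, and Eq. (11) yields

$$
D\ge\frac{k(1-t)+(2t-1)^2}{t}=4t+\frac{1+k}{t}-4-k\ge D_k. \tag{13}
$$

If $\alpha>\pi/4$, Eq. (11) yields $D>k=D_k+2(\sqrt{1+k}-1)^2$. Thus $D<D_k$ implies IDT. Since $D_k<k\le1$, it also implies QSP by Eq. (10).

### Optimality

Take an oscillator in a coherent state, and choose $\alpha,\beta>0$ with $\alpha+\beta<\pi/2$. Define

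$$
r=\frac{\cos\beta\,\cos(\alpha+\beta)}{\cos\alpha},\qquad s=\frac{\cos\beta\,\sin(\alpha+\beta)}{\sin\alpha}.
$$

Make an ideal Gaussian QND measurement with $n_1=\tan^2\alpha$. Next apply the Gaussian unitary that multiplies $X$ by $r-s=-\sin2\beta/\sin2\alpha\neq0$, and displace $X$ by $sY_1$.

The output is $x'=rx+se_1$. This is the orthogonal projection of $y_1$ onto the line at angle $\alpha+\beta$ from $x$. Hence $\gamma=\alpha+\beta$, and Eq. (11) is an equality when $n_2=kn_1$. For $k=1$, the same device can serve as the second pulse.

The choice $\cos^2\alpha=\sqrt{1+k}/2$ and $\beta=\pi/2-2\alpha$ gives $D=D_k$ and $T_s+T_m=1$. The threshold therefore cannot be raised. Letting $(\sqrt k\,a,b)$ tend to zero along the leading eigenvector of the matrix above gives $(2-T_s-T_m)/D\to\lambda_k$. The coefficient therefore cannot be lowered.

### Background noise

The background adds $\mathrm{var}(g_2-g_1)$ to the difference variance. It adds $\nu$ to both $\Delta X_m^2$ and $\mathrm{var}(X'-Y_1)$, and it leaves $T_s$ unchanged. It lowers $T_m$ by

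$$
\frac1{1+n_1}-\frac1{1+n_1+\nu}\le\frac{\nu}{1+\nu}.
$$

Together with Eqs. (9) and (12), this proves Eq. (5).

### Back-action bound

Let $P=J_y/\sqrt{J_0}$, $P'=U_1^\dagger PU_1$ and $z=ip'/C$. Then $\|z\|^2=W$, and for any Hermitian $O$,

$$
z\cdot o=\frac{\langle[P',O]\rangle}{2iC}.
$$

The spin algebra gives $\langle[P',X']\rangle=2iC$. Condition 3 reads $i\langle[J_z,J_y']\rangle=\langle J_x'\rangle$, which gives $\langle[P',X]\rangle=2iC$. Also $[P',Y_1]=0$, because $P$ and $M_1$ act on different systems. Thus

$$
z\cdot x=z\cdot x'=1,\qquad z\cdot y_1=0. \tag{14}
$$

If $W$ is only an upper bound, add to $z$ a component orthogonal to all the other vectors. This restores $\|z\|^2=W$ and preserves Eq. (14).

By Eq. (8), $x\cdot y_1=1$ and $x'\cdot y_1=c$. It also gives

$$
\Delta X_{s|m}^2=\|x'\|^2-c^2T_m=\mathrm{var}(Y_2)-n_2-c^2T_m\le V.
$$

Projecting onto the orthogonal pair $y_1,z$, we find

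$$
x=T_my_1+\frac zW+x_\perp,\qquad x'=cT_my_1+\frac zW+x'_\perp,
$$

with $\|x_\perp\|^2=1-T_m-1/W$ and $\|x'_\perp\|^2=\Delta X_{s|m}^2-1/W$. Consequently $r=x\cdot x'=cT_m+1/W+x_\perp\cdot x'_\perp$. The Cauchy–Schwarz inequality and $T_s=r^2/\|x'\|^2$ give Eq. (6).

For the example in the main text, define

$$
\delta=1-T_m-\frac1W=T_m\,\frac{n(1-q)}{1+qn}.
$$

If $q\ge4/5$, then $\delta<T_m/4$. Equation (6) gives $r\ge1-2\delta>0$, so $T_s\ge1-4\delta>1-T_m$. The first inequality in Eq. (7) is violated exactly when $q>1/(2+n)$.

### Measure-and-prepare devices

Such a device obtains an outcome $\omega$, reports $Y_1(\omega)$ and prepares a state $\rho_\omega$. Let $\bar P(\omega)$ be the mean of $P$ in $\rho_\omega$, and let $\mathbb E$ denote the average over outcomes. Then

$$
C^2W\ge\mathrm{var}(P')=\mathrm{var}(\bar P)+\mathbb E\,\mathrm{var}_\omega(P). \tag{15}
$$

For the first term, represent $\bar P$ and $Y_1$ by commuting operators, which is possible because both are functions of $\omega$. The operators $\bar P$ and $P'$ have equal means on every input, so $\langle[\bar P,X]\rangle=\langle[P',X]\rangle=2iC$. The vector $\bar z=i\bar p/C$ therefore satisfies $\bar z\cdot(x-T_my_1)=1$. Since $\|x-T_my_1\|^2=1-T_m$, we obtain

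$$
\mathrm{var}(\bar P)\ge\frac{C^2}{1-T_m}.
$$

For the second term, the Cauchy–Schwarz inequality and the uncertainty relation in each $\rho_\omega$ give

$$
\mathbb E\,\mathrm{var}_\omega(X)\;\mathbb E\,\mathrm{var}_\omega(P)\ge\left(\frac{\mathbb E\,|\langle J_x\rangle_\omega|}{2J_0}\right)^2\ge C^2 .
$$

Moreover $\mathbb E\,\mathrm{var}_\omega(X)\le\Delta X_{s|m}^2$, because $\omega$ determines $Y_1$. Substitution in Eq. (15) gives

$$
W\ge\frac1{1-T_m}+\frac1{\Delta X_{s|m}^2}=1+\frac1{n_1}+\frac1{\Delta X_{s|m}^2}. \tag{16}
$$

The first inequality in Eq. (7) follows from $\Delta X_{s|m}^2\le V$. For the second, Eq. (10) gives

$$
(W-1)D\ge\left(\frac1{n_1}+\frac1{\Delta X_{s|m}^2}\right)\left(kn_1+\Delta X_{s|m}^2\right)\ge\left(1+\sqrt k\right)^2.
$$

Equation (16) is attained on an oscillator. Measure both quadratures with added noises $n_1$ and $1/n_1$. Then prepare a pure squeezed state centred on the results, with $X$ variance $v$. This device has $\Delta X_{s|m}^2=v$, $\Delta X_s^2=n_1+v$ and $W=1+1/n_1+1/v$. It approaches perfect QSP and IDT as $n_1,v\to0$.

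### Published data

In each experiment, the system variable is the coupling-weighted spin or population to which the probe responds. We use the authors' calibration of $J_0$ and take the input variance to be at least $J_0$.

References [6] and [10] report $1/D=92(9)$ and $16(2)$, respectively, for two successive population measurements without background subtraction. The instrument certified is the first of these two probe windows. The preceding spin-echo window counts as state preparation.

Reference [9] reports $\sigma^2=(1/v_0+2/D)^{-1}=-9.1(8)$ dB before its scattering correction, where $v_0\ge1$ is the normalized preparation variance. This gives $D\le2\sigma^2/(1-\sigma^2)=0.28(6)$.

Reference [5] reports $r=0.76$, a meter variance of 0.11 and a damage parameter of 0.23. These imply $\mathrm{var}(X')=1+0.76\times0.23$. In the convention of Eq. (1), $T_s=r^2/\mathrm{var}(X')\approx0.49$ and $T_m\approx0.90$. That work also divides the conditional variance by $r$. With this normalization our bound is $D/(1-\sqrt D)$, which is about 0.012 for Ref. [6] and is below one for all three experiments.
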